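\documentclass[a4paper]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem*{theoremS}{Theorem}
\hideLIPIcs
\nolinenumbers

\title{Fully-dynamic Orientations with Discrepancy 2 in Polylogarithmic Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic carpooling problem, a graph undergoes insertions and deletions of edges, and the edges must be kept oriented so that each vertex has nearly the same in-degree and out-degree. The largest difference is called the discrepancy. For any $n$-vertex dynamic graph, we maintain an explicit orientation with discrepancy at most $2$ in expected amortised $\polylog n$ update time. The algorithm never errs, and it works against an adaptive adversary. The bound $2$ is optimal, since discrepancy $1$ requires $\Omega(n)$ reorientations per update. The best previous algorithm has discrepancy $3$, and it spends polynomial time to find the $O(\log^2 n)$ edges it reorients~\cite{EPS}.

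For graphs of arboricity at most $\alpha$, we obtain discrepancy $2$ deterministically in amortised $O(\alpha^3\log^4 n)$ time. This is a special case of an algorithm that rounds any dynamic fractional orientation of such a graph with additive error $1+\eps$. For general graphs, we also obtain discrepancy $2$ deterministically with $O(\log n)$ amortised reorientations and $O(n)$ amortised time.

The fast algorithms build on the refinements of Christiansen and Rotenberg~\cite{CR}: fractional orientations in which the undecided edges are kept acyclic.
\end{abstract}

\section{Introduction}
Orienting a graph evenly is one of the oldest problems in graph theory. It is a basic step in algorithms for edge colouring, matching and graph sparsification. The \emph{discrepancy} of a vertex $v$ in an oriented graph is $\disc(v)=d^+(v)-d^-(v)$, and the discrepancy of the orientation is $\max_v|\disc(v)|$. By following Euler tours, one finds an orientation with discrepancy at most $1$ in linear time. Fagin and Williams~\cite{FW} and Ajtai et al.~\cite{Ajtai} studied this quantity as a measure of fairness. Each edge is a ride shared by two people, its orientation says who drives, and everybody should drive about half of the time.

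We study the problem in a graph that changes by insertions and deletions of edges. The orientation must be \emph{explicit}: the direction of each edge is stored with the edge. The number of edges reoriented in an update is the \emph{recourse}, and it is a lower bound on the update time. Euler tours are of little help here, because a single update can force a long trail to be reversed.

Gupta et al.~\cite{GGKKS} introduced this fully-dynamic problem. They obtained discrepancy $O(\log^7 n)$ with amortised recourse $O(\log^5 n)$. Efron, Patel and Stein~\cite{EPS} improved this to discrepancy $3$ with worst-case recourse $O(\log^2 n)$. Discrepancy $1$ needs linear recourse (Observation~\ref{obs:lower}). Two questions remain. Is discrepancy $2$ attainable with small recourse? And can constant discrepancy be maintained in polylogarithmic \emph{time}?

The second question has a clear obstacle. The algorithm of~\cite{EPS} removes cycles of logarithmic length from the graph, and finding them is a dynamic shortest path problem. To our knowledge, even static algorithms that decompose a graph into short cycles lose a superpolylogarithmic factor in the running time or in the cycle length~\cite{Chu,PY}. We answer both questions affirmatively, and our fast algorithms never look for a short cycle.

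\subparagraph{Refinements:}
Our starting point is an idea that Christiansen and Rotenberg~\cite{CR} used to maintain low out-degree orientations. They replace each edge by $\gamma$ copies and orient the copies. When the edges whose copies are substantially divided form a cycle, they shift copies around it. No out-degree changes, and top trees perform the shift in $O(\log n)$ time \emph{however long the cycle is}. The divided edges therefore form a forest, which can be rounded separately. This rounding turns a load of $s$ into an out-degree of at most $(1+\eps)s+2$.

We need an error that is two-sided, independent of the degree, and less than $3/2$. We get it by using the idea twice. The first use sparsifies the graph. Inside an expander, we restore balance by moving single copies along random walks. Inverting cycles confines all the resulting fractionality to one forest. A dynamic expander decomposition then leaves us with $O(\log^2 n)$ forests of undecided edges. The second use merges these forests into a single one, and we round that forest with error $1+\eps$.

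\subsection{Results}
Throughout, the graph has $n$ vertices and initially no edges. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a randomised fully-dynamic algorithm that maintains an explicit orientation with discrepancy at most $2$ in expected amortised $\polylog n$ update time. The orientation is correct after every update, and the time bound holds against an adaptive adversary.
\end{theorem}

In sparse graphs we need no randomness, and we can aim for arbitrary out-degrees. A \emph{fractional orientation} splits each edge $e=uv$ into non-negative shares $y_e^u+y_e^v=1$. A vector $b$ of \emph{targets} is \emph{feasible} if some fractional orientation satisfies $\sum_{e\ni v}y_e^v=b(v)$ for all $v$.

\begin{theorem}\label{thm:round}
Let $0<\eps<1$, and let $F$ be a dynamic graph whose arboricity never exceeds a given bound $\alpha$. Each update inserts or deletes an edge and changes the targets of its two endpoints by at most $1$ each. Suppose that the targets are always feasible. Then a deterministic algorithm maintains an explicit orientation with $|d^+(v)-b(v)|\le 1+\eps$ for all $v$, in amortised $O(\alpha^3\eps^{-5}\log^4 n)$ update time.
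\end{theorem}

The algorithm is not told the fractional orientation, and this will be essential. Taking $b(v)=d(v)/2$ and $\eps=1/4$ gives $|\disc(v)|\le 5/2$, and hence:

\begin{corollary}\label{cor:sparse}
If the arboricity never exceeds a given bound $\alpha$, then discrepancy $2$ can be maintained deterministically in amortised $O(\alpha^3\log^4 n)$ update time.
\end{corollary}

Theorem~\ref{thm:main} also splits a dynamic graph into two halves with constant additive error.

\begin{corollary}\label{cor:split}
With the guarantees of Theorem~\ref{thm:main}, one can maintain a red--blue colouring of the edges in which the red and blue degrees of each vertex differ by at most $4$. If the graph has a fixed, known bipartition, they differ by at most $2$.
\end{corollary}

Finally, if recourse is the main concern, a simple variant of the approach in~\cite{EPS} suffices.

\begin{theorem}\label{thm:recourse}
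There is a deterministic fully-dynamic algorithm that maintains discrepancy at most $2$ with amortised recourse at most $3\lceil\log n\rceil$ and amortised update time $O(n)$.
\end{theorem}

All of our bounds are amortised, whereas the recourse bound of~\cite{EPS} holds in the worst case. The exponent in Theorem~\ref{thm:main} is large, and we have not tried to reduce it.

\subparagraph{Paper outline}
Section~\ref{sec:prelim} introduces refinements and, as a warm-up, rounds a forest. Section~\ref{sec:sparse} proves Theorem~\ref{thm:round}, and Section~\ref{sec:dense} uses it to prove Theorem~\ref{thm:main}. Section~\ref{sec:recourse} proves Theorem~\ref{thm:recourse}, and Section~\ref{sec:split} proves Corollary~\ref{cor:split}.

\subsection{Related Work}
\subparagraph{Carpooling:}
Table~\ref{tab} lists the fully-dynamic results. Without recourse, an adaptive adversary can force discrepancy $\Omega(n)$ even by insertions alone~\cite{Ajtai}. See~\cite{BPSS,Lei} for recent work on that online model. The use of expander decompositions for the dynamic problem is due to Gupta et al.~\cite{GGKKS}, who orient each expander by local search and add up the errors.

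\begin{table}[t]
\begin{tabular}{lllll}
Reference & Discrepancy & Recourse & Update time & Type\\ \hline
Gupta et al.~\cite{GGKKS} & $O(\log^7 n)$ & $O(\log^5 n)$ am. & polynomial & det.\\
Efron et al.~\cite{EPS} & $3$ & $O(\log^2 n)$ & polynomial & det.\\ \hline
New (Thm.~\ref{thm:main}) & $2$ & $\polylog n$ am. & $\polylog n$ am. & Las Vegas\\
New (Cor.~\ref{cor:sparse}) & $2$ & $O(\alpha^3\log^4 n)$ am. & $O(\alpha^3\log^4 n)$ am. & det.\\
New (Thm.~\ref{thm:recourse}) & $2$ & $O(\log n)$ am. & $O(n)$ am. & det.
\end{tabular}
\caption{\label{tab}Fully-dynamic algorithms for low-discrepancy orientations. All of them work against an adaptive adversary.}
\end{table}

\subparagraph{Dynamic degree splitting:}
Splitting is used in dynamic $(1+\eps)\Delta$-edge colouring by Christiansen~\cite{Chr} and by Ghaffari and Peng~\cite{GP}. In that application, an error proportional to the maximum degree $\Delta$ is harmless. For two colours, the deterministic splitter of~\cite{Chr} guarantees degrees at most $(1+\eps)\Delta/2$, provided that $\Delta=\Omega(\eps^{-2}\log^2 n)$.

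\subparagraph{Bounded out-degree orientations:}
Brodal and Fagerberg~\cite{BF} maintain out-degree $O(\alpha)$ in amortised $O(\alpha+\log n)$ time, deterministically, when $\alpha$ is a given bound on the arboricity. We use their algorithm for bookkeeping. Kopelowitz et al.~\cite{KKPS} bound out-degrees through a local condition on each edge. Sawlani and Wang~\cite{SaW} and Christiansen and Rotenberg~\cite{CR} apply such a condition to copies of edges. Section~\ref{sec:sparse} adapts this approach to two-sided targets, and it uses a quadratic potential as in~\cite{CR}.

\subparagraph{Other related work:}
Cancelling cycles with dynamic trees is a known way to round static flows~\cite{KP}. Random walks were used to find augmenting paths by Goel, Kapralov and Khanna~\cite{GKK}, and recently for dynamic out-orientations in~\cite{MNS}. Our analysis of the walk follows Mihail's method for non-reversible Markov chains~\cite{Mihail}.

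\section{Preliminaries \& Warm-up}\label{sec:prelim}
We write $\log$ for $\log_2$ and assume $n\ge4$. Targets are fixed-point numbers with $O(\log n)$ bits. A graph of arboricity at most $\alpha$ is a union of $\alpha$ forests, so any $k$ of its vertices span at most $\alpha k$ edges. For a vertex set $S$, we let $\vol(S)$ be the sum of its degrees and $\partial S$ the set of edges with exactly one endpoint in $S$.

We assume that graphs are simple. For the discrepancy problem this loses nothing. Parallel edges can be kept in oppositely oriented pairs, with at most one edge left over per pair of vertices. Each update then changes the simple graph of leftover edges by one edge.

The argument against $1$-orientations of paths in~\cite{CR} also shows that our discrepancy is optimal.

\begin{observation}\label{obs:lower}
Maintaining discrepancy at most $1$ requires amortised recourse $\Omega(n)$.
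\end{observation}
\begin{proof}
A vertex of degree $2$ must be balanced, so every component that is a path must be a directed path. Build two disjoint paths with $\lfloor n/2\rfloor$ vertices each, and join their last vertices by an edge. One of the two paths has to be reversed. Delete the edge and repeat. If the two endpoints are chosen at random, the same happens with probability $1/2$, so randomisation does not help.
\end{proof}

\subparagraph{Fractional orientations and refinements}
\begin{definition}
For a positive integer $\gamma$, a \emph{$\gamma$-orientation} $x$ gives each edge $e=uv$ non-negative integer \emph{shares} $x_e^u+x_e^v=\gamma$. We think of $x_e^u$ as the number of copies of $e$ oriented $u\to v$. The \emph{load} of $v$ is $s(v)=\sum_{e\ni v}x_e^v$. An edge is \emph{decided} if one of its shares is $0$, and \emph{open} otherwise.
\end{definition}

The \emph{mirror image} of an orientation or a $\gamma$-orientation is obtained by reversing all edges or copies.

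We store forests in top trees~\cite{AHLT}. They support each of the following operations in $O(\log n)$ time: linking, cutting, testing connectivity, returning the size of a tree, adding an amount to all tail shares along a directed path while subtracting it from the head shares, and finding an edge with the smallest tail share on a directed path. The last two operations are described in~\cite{CR}.

The next lemma is the refinement of~\cite{CR} without its margins. There, nearly decided edges also leave the forest. We cannot allow that, since their rounding errors would add up at vertices of high degree.

\begin{lemma}[Essentially in~\cite{CR}]\label{lem:refine}
There is a deterministic data structure that stores a $\gamma$-orientation whose open edges form a forest. It supports reading the shares of an edge, deleting an edge, and inserting an edge with given shares. After adding its edge, an insertion may change the shares on one cycle of open edges. This changes no load, and the edges that become decided are reported. No other shares change. Any $t$ operations take $O(t\log n)$ time and report at most $t$ edges.
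\end{lemma}
\begin{proof}
Decided edges are stored explicitly, and open edges are stored in top trees. The only interesting case is the insertion of an open edge $e$ that closes a cycle $C$ in the forest. Direct $C$ cyclically, and let $\beta\ge1$ be the smallest tail share on it. We \emph{invert} $C$ by moving $\beta$ from the tail share to the head share of each of its edges. Every vertex of $C$ loses and gains $\beta$.

At least one edge of $C$ is now decided. To find all such edges on the path $C-e$, look up an edge of smallest tail share. If that share is $0$, cut the edge and recurse on the two remaining subpaths. If $e$ is still open, then some edge was cut, and we can link $e$. The time is $O(\log n)$, plus $O(\log n)$ per reported edge. An edge is reported at most once for each time it is inserted.
\end{proof}

\subparagraph{Rounding a forest}
Let $x$ be a $\gamma$-orientation whose open edges form a forest $H$. Let $z$ be an orientation that agrees with $x$ on the decided edges. The \emph{error} of a vertex is
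\[
\err(v)=d_z^+(v)-s(v)/\gamma .
\]
Inverting a cycle may change many shares, but it changes no load. We can therefore store loads and errors explicitly. The following lemma shows that a large error can always be moved to a nearby vertex that has room for it.

\begin{lemma}\label{lem:forest}
Let $0<\eps<1$. If $\err(v)>\eps$, then $H$ contains a path of length $O(\eps^{-1}\log n)$, directed under $z$, from $v$ to a vertex $w$ with $\err(w)\le\eps$. It can be found in $O(\eps^{-1}\log^2 n)$ time.
\end{lemma}
\begin{proof}
For an edge $e$ of $H$ that $z$ orients $u\to u'$, let $p(e)=x_e^{u'}/\gamma\in(0,1)$. Decided edges contribute nothing to the error, so
\begin{equation}\label{eq:err}
\err(u)=\sum_{e\in H\text{ leaving }u}p(e)-\sum_{e\in H\text{ entering }u}p(e).
\end{equation}
Call the component of $H-e$ containing the head of $e$ the \emph{far side} of $e$. We walk from $v$ until we reach a vertex of error at most $\eps$. By~\eqref{eq:err}, each vertex before that has an out-edge in $H$. If it has exactly one, we follow it. Otherwise we \emph{branch}: we pick any two out-edges and follow the one with the smaller far side. Since $H$ is a forest, the walk is a path.

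The far side of the current edge shrinks in each step. When we branch, the two far sides are disjoint subsets of the previous one, or of the whole tree in the first step. So we branch at most $\log n$ times. Now suppose that we enter $u$ by $e$ and leave it by its only out-edge $e'$. Then~\eqref{eq:err} gives $\eps<\err(u)\le p(e')-p(e)$. This can happen fewer than $1/\eps$ times in a row, which bounds the length.

Each vertex keeps lists of its in-edges and out-edges in $H$. The size of a far side is found by cutting and relinking the edge. So a step takes $O(\log n)$ time.
\end{proof}

Reversing the path lowers $\err(v)$ by $1$, raises $\err(w)$ by $1$, and changes no other error. Passing to the mirror images of $x$ and $z$ negates all errors, so the lemma also handles $\err(v)<-\eps$.

\section{Dynamic Rounding in Sparse Graphs}\label{sec:sparse}
In this section we prove Theorem~\ref{thm:round}. We maintain a $\gamma$-orientation of $F$ with
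\[
\gamma=\lceil 32\alpha\eps^{-2}\log n\rceil ,
\]
and we round it using Lemma~\ref{lem:forest}. The \emph{excess} of $v$ is $D(v)=s(v)-\gamma b(v)$. A copy oriented $u\to v$ is \emph{valid} if $D(u)-D(v)<2$. This local condition keeps every load close to its target.

\begin{lemma}\label{lem:valid}
If the targets are feasible and all copies are valid, then $|D(v)|\le\eps\gamma$ for all $v$.
\end{lemma}
\begin{proof}
Suppose that $M=\max_vD(v)>\eps\gamma$, and let $S_i=\{v:D(v)\ge M-2i\}$ for $i\ge0$. Fix $1\le i\le M/4$, and consider a copy $u\to w$ with $u\in S_i$ and $w\notin S_i$. Validity gives $w\in S_{i+1}$ and $u\notin S_{i-1}$. So all edges with a copy leaving $S_i$ are spanned by $S_{i+1}\setminus S_{i-1}$.

Let $y$ be a fractional orientation that meets the targets. An edge inside $S_i$ contributes $\gamma$ to both $\sum_{S_i}s(v)$ and $\sum_{S_i}\gamma b(v)$. Hence
\[
\frac{\eps\gamma}{2}\,|S_{i-1}|\le\sum_{v\in S_i}D(v)
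=\sum_{\substack{e=uw\\ u\in S_i,\ w\notin S_i}}\bigl(x_e^u-\gamma y_e^u\bigr)
\le\gamma\alpha\bigl(|S_{i+1}|-|S_{i-1}|\bigr).
\]
Thus $|S_{i+1}|\ge(1+\frac{\eps}{2\alpha})|S_{i-1}|\ge2^{\eps/(2\alpha)}|S_{i-1}|$. Apply this for $i=1,3,\dots,2J-1$, where $J=\lfloor\eps\gamma/8\rfloor\ge3\alpha\eps^{-1}\log n$. We get $|S_{2J}|\ge n^{3/2}$, a contradiction.

For the lower bound, take the mirror image with targets $d(v)-b(v)$. This negates all excesses and preserves validity and feasibility.
\end{proof}

\subsection{The algorithm}
We store $x$ in the structure of Lemma~\ref{lem:refine}. We store the output orientation $z$, the excesses and the errors explicitly. Whenever an edge becomes decided, we make $z$ agree with it. An update is handled in three steps.
\begin{enumerate}
\item Update the two targets. Then delete the edge, or insert it as a decided edge with an arbitrary direction.
\item While some copy is invalid, \emph{repair} it: delete its edge from the structure and insert it again with that copy reversed. If the edge is open afterwards, it keeps its direction in $z$.
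\item While some vertex has $|\err(v)|>1+\eps$, find the path given by Lemma~\ref{lem:forest} or its mirror image, and reverse it in $z$.
\end{enumerate}
Step 3 does not alter $x$. So once the steps terminate, we have:

\begin{invariant}\label{inv:sparse}
After each update, all copies are valid and $|\err(v)|\le1+\eps$ for all $v$.
\end{invariant}

\begin{lemma}\label{lem:repairs}
Over $t$ updates, there are $O(\gamma^2t)$ repairs and $O(\gamma^2t)$ path reversals.
\end{lemma}
\begin{proof}
Let $\Phi=\sum_vD(v)^2$, which is initially $0$. Before an update, $|D(v)|\le\gamma$ for all $v$ by Lemma~\ref{lem:valid}. Step 1 changes two excesses by at most $2\gamma$ each, so it raises $\Phi$ by $O(\gamma^2)$. Reversing an invalid copy $u\to v$ changes $\Phi$ by $2-2(D(u)-D(v))\le-2$. Inverting a cycle leaves $\Phi$ unchanged. This bounds the number of repairs.

Next, let $\Psi=\sum_v\lceil\max\{0,|\err(v)|-1-\eps\}\rceil$. Apart from Step 3, errors change only through Step 1, through a repair, or when $z$ is made to agree with a decided edge. By Lemma~\ref{lem:refine} there are $O(\gamma^2t)$ such events. Each changes two errors by at most $1$, and so raises $\Psi$ by at most $2$.

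Consider a path reversal with $\err(v)>1+\eps$. It lowers the term of $v$ by $1$. It raises $\err(w)$ to at most $1+\eps$, so the term of $w$ does not increase. The mirrored case is the same. So each reversal lowers $\Psi$.
\end{proof}

\subsection{Implementing updates}
It remains to find invalid copies without scanning the edges at a vertex of high degree. Whether an edge $uv$ has an invalid copy depends only on $D(u)$, on $D(v)$, and on the directions in which it has copies. These directions change only when the edge is inserted, deleted or reported as decided. We can therefore keep track of them without reading the shares in the forest.

We run the algorithm of Brodal and Fagerberg~\cite{BF} on $F$ to obtain an auxiliary orientation of out-degree $O(\alpha)$. Each edge is \emph{filed} at its head in this orientation. A vertex $v$ keeps the edges filed at it in two search trees, one for the edges with a copy leaving $v$ and one for those with a copy entering $v$. The key of an edge is the excess of its other endpoint. By looking at the smallest key in the first tree and the largest key in the second, $v$ finds an invalid copy among its filed edges, if there is one, in $O(\log n)$ time. We keep a list of the vertices that have one.

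When $D(v)$ changes, we update the keys of the $O(\alpha)$ edges at $v$ that are filed elsewhere. We then retest $v$ and the other endpoints of those edges. This takes $O(\alpha\log n)$ time. Refiling an edge, or recording a change in its directions, takes $O(\log n)$ time. For Step 3, we keep a list of the vertices whose error is too large.

\subsection{Conclusions}
\begin{proof}[Proof of Theorem~\ref{thm:round}]
By Invariant~\ref{inv:sparse} and Lemma~\ref{lem:valid},
\[
|d_z^+(v)-b(v)|\le|\err(v)|+|D(v)|/\gamma\le1+2\eps .
\]
A repair takes amortised $O(\alpha\log n)$ time, and a path reversal takes $O(\eps^{-1}\log^2n)$ time. The auxiliary orientation costs amortised $O((\alpha+\log n)\log n)$ time per update, including refiling. By Lemma~\ref{lem:repairs}, the amortised update time is
\[
O\bigl(\gamma^2(\alpha\log n+\eps^{-1}\log^2n)\bigr)=O(\alpha^3\eps^{-5}\log^4n).
\]
Running the algorithm with $\eps/2$ in place of $\eps$ proves the theorem.
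\end{proof}

\section{Dense Graphs}\label{sec:dense}
We now reduce the general problem to Theorem~\ref{thm:round}. The goal is a $\gamma$-orientation of the dynamic graph $G$, for a new value of $\gamma$, with two properties. Every load should be within $\gamma/8$ of $\gamma d(v)/2$, and the open edges should form a graph of polylogarithmic arboricity. The decided edges can then be output as they are, and Theorem~\ref{thm:round} orients the rest.

We split $G$ into expanders and keep one refinement for each of them. Inverting cycles balances a new expander perfectly. The difficulty is to restore the balance after deletions. For this we use random walks, which need no information about the neighbours of a vertex. This matters because we cannot afford to inform all neighbours when a load changes.

\subsection{Tools of Saranurak \& Wang}
A graph on vertex set $V$ is a \emph{$\phi$-expander} if $|\partial S|\ge\phi\min\{\vol(S),\vol(V\setminus S)\}$ for all $S\subseteq V$. We use two results from~\cite{SW}.

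\begin{theorem}[Expander decomposition~\cite{SW}]\label{thm:decomp}
For every constant $c$, there are a value $\phi=1/\polylog n$ and a randomised algorithm with the following property. Given a graph with $m\le n^2$ edges and no isolated vertices, it runs in $m\polylog n$ time. With probability at least $1-n^{-c}$, it partitions the vertices into sets that induce $\phi$-expanders, with at most $m/2$ edges between different sets.
\end{theorem}

In~\cite{SW} the logarithms and the error probability refer to the size of the input. As is usual in dynamic applications (see~\cite{BBG}), we set the number of rounds of their cut-matching game in terms of $n$, so that the bound $n^{-c}$ also holds for small inputs.

\begin{theorem}[Expander pruning~\cite{SW}]\label{thm:prune}
Let $Q$ be a $\phi$-expander with $m$ edges, subject to $k\le\phi m/10$ online edge deletions. A deterministic algorithm maintains vertex sets $\emptyset=P_0\subseteq P_1\subseteq\dots\subseteq P_k$ with the following properties. We have $\vol(P_i)\le8i/\phi$, and removing $P_i$ and the first $i$ deleted edges from $Q$ leaves a $\phi/6$-expander. The total time is $O(k\phi^{-2}\log m)$.
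\end{theorem}

Until Section~\ref{sec:conclusion}, we assume that all calls to Theorem~\ref{thm:decomp} succeed.

\subsection{Our algorithm for maintaining clusters}\label{sec:clusters}
We combine the two tools by the logarithmic method, as in~\cite{BBG}. Let
\[
\lambda=\lceil\log n\rceil,\qquad K=(2\lambda+1)^2,
\]
and let $\gamma$ be the smallest power of two that is at least $8K$.

The edges of $G$ are partitioned into \emph{groups} $E_0,\dots,E_{2\lambda}$ with $|E_j|\le2^j$. To \emph{build} a group, we apply Theorem~\ref{thm:decomp} to it, then to the edges between the parts, and so on. After at most $2\lambda+1$ rounds no edges remain. Each part with at least one edge is a \emph{cluster}, and the clusters from one round form a \emph{layer}. So there are at most $K$ layers in total, and the clusters in a layer are vertex-disjoint.

Each cluster has its own pruning structure and its own structure from Lemma~\ref{lem:refine}. When the cluster is built, we insert its edges into the latter one at a time, with both shares equal to $\gamma/2$. To \emph{dissolve} a cluster, we delete its edges from that structure one at a time. Updates are handled as follows.

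\noindent\textbf{Insertion:} Find the smallest $j$ with $1+|E_0|+\dots+|E_j|\le2^j$. It exists since $2^{2\lambda}\ge n^2$. Dissolve all clusters of $E_0,\dots,E_j$, move their edges and the new edge to $E_j$, and build $E_j$.

\noindent\textbf{Deletion:} Suppose that the edge lies in a cluster $Q$ that was built with $m$ edges, and that this is the $k$th deletion from $Q$.
\begin{enumerate}
\item If $k>\phi m/(72\lambda)$, dissolve $Q$.
\item Otherwise, apply Theorem~\ref{thm:prune}. Remove from $Q$ the deleted edge and all edges at newly pruned vertices. Then \emph{rebalance} $Q$ as described in Section~\ref{sec:rebalance}.
\end{enumerate}
In both cases, the edges that left $Q$ but still belong to $G$ are taken out of their group and inserted again.

\begin{lemma}\label{lem:clusters}
Over $t$ updates, Case 2 removes $O(t/\phi)$ edges, and the groups that are built have total size $O(t\lambda^2/\phi)$.
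\end{lemma}
\begin{proof}
Consider a cluster that receives $k$ deletions. Case 2 removes at most $k+8k/\phi\le9k/\phi$ of its edges. If Case 1 occurs, then $m<72\lambda k/\phi$. So there are $O(t\lambda/\phi)$ insertions, counting repeated ones.

When $E_j$ is built, it has at most $2^j$ edges. By the choice of $j$, more than $2^{j-1}$ of them are new or come from a group with a smaller index. An edge moves to a larger index at most $2\lambda$ times for each time it is inserted.
\end{proof}

\subsection{Rebalancing a cluster}\label{sec:rebalance}
Fix a cluster $Q$ that was built with $m$ edges. In this subsection and the next, degrees, volumes and loads refer to $Q$. The excess of $v$ is
\[
D(v)=s(v)-\gamma d(v)/2 .
\]
Excesses are integers, they sum to $0$, and they are all $0$ when $Q$ is built.

It would be natural to allow every vertex an excess in $\{-1,0,1\}$. But then the vertices with room for another unit might all have small degree, and a random walk would miss them. We therefore let only vertices of similar degree hold an excess. When $Q$ is built, we sort its vertices into the $\lambda$ degree classes $[2^j,2^{j+1})$. Let $T$ be a class of largest volume, so that initially $\vol(T)\ge2m/\lambda$. The set $T$ stays fixed, and a pruned vertex is regarded as an isolated vertex with excess $0$. Let $\kappa(v)=1$ for $v\in T$, and $\kappa(v)=0$ otherwise. Rebalancing restores the following.

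\begin{invariant}\label{inv:dense}
After each update, $|D(v)|\le\kappa(v)$ for every vertex $v$ of every cluster.
\end{invariant}

Call $v$ \emph{high} if $D(v)>\kappa(v)$, and \emph{low} if $D(v)<-\kappa(v)$. Let $T^+$ and $T^-$ be the sets of vertices in $T$ with positive and negative excess, respectively. We keep track of these four sets explicitly.

\begin{observation}\label{obs:rule}
If some vertex is high or low, then either there is a high vertex and $|T^+|\le|T|/2$, or there is a low vertex and $|T^-|\le|T|/2$.
\end{observation}
\begin{proof}
By symmetry, assume that there is a high vertex and that $|T^+|>|T|/2$. Then $|T^-|<|T|/2$. If no vertex were low, the excesses would sum to at least $|T^+|-|T^-|>0$.
\end{proof}

While some vertex is high or low, we perform a \emph{push}. We describe it for the first case of Observation~\ref{obs:rule}; the second case is the mirror image. Let $U=\{u:D(u)\ge\kappa(u)\}$.
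\begin{enumerate}
\item Start a random walk at a high vertex $v$. In each step, choose a uniformly random edge $e$ at the current vertex $u$, and read its shares. Cross $e$ with probability $x_e^u/(2\gamma)$, and otherwise stay at $u$. Stop at the first vertex $w\notin U$.
\item Erase the loops of the walk. This gives a path from $v$ to $w$ on which each edge has a copy oriented forwards.
\item Delete all edges of the path from the structure of Lemma~\ref{lem:refine}, remembering their shares. Then insert them again, each with one forward copy reversed.
\end{enumerate}
We delete the whole path first so that no inversion changes its shares before we have used them. With the edges at each vertex kept in an array, a step of the walk takes $O(\log n)$ time.

A push lowers $D(v)$ by $1$, raises $D(w)$ to at most $\kappa(w)$, and changes no other excess. It therefore lowers $\sum_u\max\{0,|D(u)|-\kappa(u)\}$. Removing an edge from $Q$ raises this sum by at most $\gamma$. With Lemma~\ref{lem:clusters}, we get:

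\begin{observation}\label{obs:pushes}
Over $t$ updates, there are $O(\gamma t/\phi)$ pushes.
\end{observation}

\subsection{Bounding the walks}
Let $\psi=\phi/(48\lambda)$. We first show that no part of $U$ is a trap.

\begin{lemma}\label{lem:notrap}
At the start of a push, every $S\subseteq U$ satisfies $|\partial S|\ge\psi\vol(S)$.
\end{lemma}
\begin{proof}
The set $W=T\setminus T^+$ is disjoint from $U$ and contains at least half of $T$. The initial degrees in $T$ differ by a factor of at most $2$. So the initial volume of $W$ is at least a quarter of that of $T$, and hence at least $m/(2\lambda)$.

After $k\le\phi m/(72\lambda)$ deletions, $Q$ has lost at most $9k/\phi\le m/(8\lambda)$ edges. Thus the current volume of $W$ is at least $m/(4\lambda)$, which is at least $\vol(S)/(8\lambda)$. Since $Q$ is now a $\phi/6$-expander,
\[
|\partial S|\ge\frac{\phi}{6}\min\{\vol(S),\vol(W)\}\ge\psi\vol(S).\qedhere
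\]
\end{proof}

The walk is not reversible, and after pruning the excesses can be large. The next proof only uses that they are non-negative on $U$.

\begin{lemma}\label{lem:walk}
The probability that the walk of a push is still in $U$ after $\tau$ steps is at most $n\exp(-\psi^2\tau/16)$.
\end{lemma}
\begin{proof}
We ignore isolated vertices, which the walk never visits. Let $P$ be the transition matrix of the walk without the stopping rule. So $P(u,u)\ge1/2$, and $P(u,u')=x_e^u/(2\gamma d(u))$ for each edge $e=uu'$. For every vertex $w$,
\begin{equation}\label{eq:column}
\sum_ud(u)P(u,w)=d(w)-\frac{s(w)}{2\gamma}+\frac{\gamma d(w)-s(w)}{2\gamma}=d(w)-\frac{D(w)}{\gamma}.
\end{equation}
Let $f\ge0$ be a function that vanishes outside $U$, and write
\[
\|f\|^2=\sum_ud(u)f(u)^2,\qquad \mathcal E(f)=\sum_{uu'\in E(Q)}(f(u)-f(u'))^2 .
\]
Let $X_u$ be the position after one step from $u$. Then $(Pf)(u)^2=\mathbb E[f(X_u)^2]-\operatorname{Var}f(X_u)$. Since $D\ge0$ on $U$, equation~\eqref{eq:column} gives $\sum_ud(u)\,\mathbb E[f(X_u)^2]\le\|f\|^2$. Moreover,
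\[
d(u)\operatorname{Var}f(X_u)\ge d(u)P(u,u)\sum_{u'}P(u,u')(f(u)-f(u'))^2
\ge\sum_{e=uu'}\frac{x_e^u}{4\gamma}(f(u)-f(u'))^2 .
\]
The two shares of an edge sum to $\gamma$. Summing over all $u$ therefore yields
\[
\|Pf\|^2\le\|f\|^2-\mathcal E(f)/4 .
\]

Next we use the standard Cheeger argument. Apply Lemma~\ref{lem:notrap} to the sets $\{u:f(u)^2>\theta\}$, integrate over $\theta\ge0$, and use the Cauchy--Schwarz inequality:
\[
\psi\|f\|^2\le\sum_{uu'\in E(Q)}|f(u)^2-f(u')^2|\le\sqrt{\mathcal E(f)}\cdot\sqrt{2\|f\|^2}.
\]
So $\mathcal E(f)\ge\psi^2\|f\|^2/2$, and hence $\|Pf\|^2\le(1-\psi^2/8)\|f\|^2$.

Finally, let $f_\tau(u)$ be the probability that a walk from $u$ starts in $U$ and stays there for $\tau$ steps. Then $f_0$ is the indicator function of $U$, and $f_{\tau+1}$ equals $Pf_\tau$ on $U$ and $0$ elsewhere. Therefore $f_\tau(v)^2\le\|f_\tau\|^2\le n^2\exp(-\psi^2\tau/8)$.
\end{proof}

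\subsection{Rounding the open edges}
We run the algorithm of Theorem~\ref{thm:round} with $\eps=1/4$ and $\alpha=K+1$. Its graph $F$ consists of the open edges of all clusters, and its targets are
\[
b(v)=\frac1\gamma\sum_{e\in F,\ e\ni v}x_e^v .
\]
When an open edge is inserted into a cluster, we insert it into $F$ and raise the two targets accordingly. We do this before any cycle is inverted. When an open edge is deleted from a cluster or reported as decided, we delete it from $F$ and lower the two targets by its current shares, divided by $\gamma$.

An inversion requires no update of its own, since its cycle lies in $F$ and it leaves $b$ unchanged. This is where we need that Theorem~\ref{thm:round} depends only on the targets, and not on the shares.

\begin{lemma}\label{lem:feed}
These updates satisfy the assumptions of Theorem~\ref{thm:round}. Orient the decided edges according to $x$, and the open edges as that theorem does. Then the discrepancy of $G$ is at most $2$ after each update.
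\end{lemma}
\begin{proof}
At all times, the current shares on $F$, divided by $\gamma$, show that $b$ is feasible. Each update to $F$ changes two targets by at most $1$. The open edges of a layer form a forest, because its clusters are vertex-disjoint. The only exception is the single edge that is being inserted. So $F$ has arboricity at most $K+1$.

Let $s(v)$ now denote the load of $v$ in all of $G$. Then $s(v)/\gamma$ equals $b(v)$ plus the number of decided edges leaving $v$. Hence $|d^+(v)-s(v)/\gamma|\le5/4$. The vertex $v$ lies in at most $K$ clusters, so Invariant~\ref{inv:dense} gives $|s(v)/\gamma-d(v)/2|\le K/\gamma\le1/8$. Therefore
\[
|\disc(v)|=2\,|d^+(v)-d(v)/2|\le11/4 ,
\]
and $\disc(v)$ is an integer.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}
We can now prove the main theorem, which we first recall.

\begin{theoremS}[Theorem~\ref{thm:main}]
There is a randomised fully-dynamic algorithm that maintains an explicit orientation with discrepancy at most $2$ in expected amortised $\polylog n$ update time. The orientation is correct after every update, and the time bound holds against an adaptive adversary.
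\end{theoremS}
\begin{proof}
Take $c=6$ in Theorem~\ref{thm:decomp}, and let $L=\lceil112\,\psi^{-2}\ln n\rceil$. Say that a \emph{failure} occurs if a decomposition does not have the stated properties, or if a walk takes more than $L$ steps. Each decomposition and each walk uses fresh random bits. So, conditioned on any history without failures, it fails with probability at most $n^{-6}$; for walks this is Lemma~\ref{lem:walk}. This holds even if the adversary sees the entire state of the algorithm.

Suppose that no failure occurs during $t$ updates. By Lemma~\ref{lem:clusters}, the decompositions and the pruning take $t\polylog n$ time. Building and dissolving clusters, and removing edges from them, take $O(t\lambda^2/\phi)$ operations of Lemma~\ref{lem:refine}. By Observation~\ref{obs:pushes}, the pushes take another $O(L\gamma t/\phi)$ operations. Each operation causes amortised $O(1)$ updates to $F$, and each of these takes amortised $O(K^3\log^4n)$ time. Since $\lambda$, $K$, $\gamma$, $L$ and $1/\phi$ are all polylogarithmic, the total time is $t\polylog n$.

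To deal with failures, we work in \emph{epochs} of $n^2$ updates. An epoch starts from an empty structure and inserts the at most $n^2$ current edges. We abort the epoch and start a new one if the running time exceeds the bound just derived, or if a decomposition leaves more than half of its edges between parts. The proof of Lemma~\ref{lem:feed} uses only the bound on the number of layers and Invariant~\ref{inv:dense}. The invariant holds whenever rebalancing terminates, whether or not the clusters are expanders. So the output is always correct.

An epoch is aborted only after a failure. Up to its first failure, it contains at most $n^2\polylog n$ decompositions and walks. It is therefore aborted with probability $O(n^{-3})$, and the expected number of epochs in $t$ updates is $O(1+t/n^2)$. The first epoch starts with no edges. Starting any later epoch costs $n^2\polylog n$ time. If the previous epoch was completed, we charge this to its $n^2$ updates. The starts that follow an abort cost $O(1)$ per epoch in expectation.
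\end{proof}

This determines the smallest discrepancy that can be maintained in polylogarithmic time. Some questions remain. Can Theorem~\ref{thm:main} be made deterministic, or its time bound worst-case? Does Theorem~\ref{thm:round} hold with no dependence on the arboricity? And is logarithmic recourse necessary for discrepancy $2$?

\section{Logarithmic Recourse}\label{sec:recourse}
In this section we prove Theorem~\ref{thm:recourse}. Like Efron, Patel and Stein~\cite{EPS}, we partition the edges into a collection of \emph{stored} directed cycles and a remainder $R$. They keep $R$ free of short cycles. We instead store a cycle only when it obstructs a search. Stored cycles are balanced, so $\disc(v)$ is the same in $R$ as in $G$. Let $h=\lceil\log n\rceil$.

\noindent\textbf{Insertion:} Add the edge to $R$ with an arbitrary direction.

\noindent\textbf{Deletion:} Remove the edge. If it lay on a stored cycle, move the other edges of that cycle to $R$, keeping their directions.

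After either update, we perform the following \emph{step} as long as some vertex $v$ has $|\disc(v)|\ge3$. We describe it for $\disc(v)\ge3$; the other case is the mirror image. Run a breadth-first search from $v$ along the out-edges of $R$, and stop as soon as one of the following happens.
\begin{enumerate}
\item The search discovers a vertex $w$ with $\disc(w)\le0$. Reverse the tree path from $v$ to $w$.
\item The search scans an edge $u\to w$, where $w$ is an ancestor of $u$ in the search tree. This edge closes a directed cycle with the tree path from $w$ to $u$. Store the cycle.
\item The search scans an edge $u\to w$, where $w$ is already discovered but is not an ancestor of $u$. Let $a$ be the lowest common ancestor of $u$ and $w$. Reverse the tree path from $v$ to $w$. The path from $a$ to $u$, the edge $u\to w$ and the reversed path from $w$ to $a$ now form a directed cycle. Store it.
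\end{enumerate}

\subparagraph{Correctness}
The algorithm stops only when the discrepancy is at most $2$. We must show that each step is well defined and that there are few steps.

\begin{lemma}\label{lem:bfs}
One of the three cases occurs before an edge leaving a vertex of depth $h$ is scanned. In particular, a step reverses at most $h$ edges and takes $O(n)$ time.
\end{lemma}
\begin{proof}
The root has at least three out-edges in $R$. Until Case 1 occurs, every other discovered vertex has an in-edge in $R$ and positive discrepancy, so it has at least two out-edges. Until Case 2 or 3 occurs, every scanned edge discovers a new vertex. If all vertices of depth less than $h$ were scanned completely, the tree would have at least $2^{h+1}-1>n$ vertices. The search scans at most $n$ edges, since all but the last are tree edges.
\end{proof}

\subparagraph{Analysis}
\begin{proof}[Proof of Theorem~\ref{thm:recourse}]
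Consider $t$ updates. Each of Cases 2 and 3 stores a cycle. A stored cycle is either destroyed by a deletion or is still stored at the end. A deletion destroys at most one cycle, and the number of cycles stored at any time is at most the number of insertions. So Cases 2 and 3 occur at most $t$ times in total.

Let $\nu=\sum_v\lceil\max\{0,|\disc(v)|-2\}/2\rceil$. An update raises $\nu$ by at most $2$. Reversing a path from $v$ to $w$ lowers $\disc(v)$ by $2$ and raises $\disc(w)$ by $2$. It lowers the term of $v$ by $1$. It raises the term of $w$ by at most $1$, and in Case 1 it does not raise it at all. So no step raises $\nu$, and Case 1 lowers it. Hence Case 1 occurs at most $2t$ times.

There are thus at most $3t$ steps, and Lemma~\ref{lem:bfs} gives both bounds.
\end{proof}

\section{Dynamic Degree Splitting}\label{sec:split}
We finish with the standard reduction from splitting to orienting.

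\begin{proof}[Proof of Corollary~\ref{cor:split}]
Suppose first that $G$ is bipartite with sides $A$ and $B$. Maintain the orientation of Theorem~\ref{thm:main}. Colour an edge red if it points from $A$ to $B$, and blue otherwise. At each vertex $v$, the red and blue degrees differ by $|\disc(v)|\le2$.

For a general graph, order the vertices and replace each vertex $v$ by two vertices $v'$ and $v''$. Represent an edge $uv$ with $u<v$ by the edge $u'v''$. The resulting graph has a fixed bipartition, and each update to $G$ causes one update to it. Colour it as above. The edges at $v$ are those at $v'$ and $v''$, so its red and blue degrees differ by at most $4$.
\end{proof}

\end{document}
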